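\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rack}{\vartriangleright}
\newcommand{\frack}{f_{\mathrm{rack}}}
\newcommand{\fquand}{f_{\mathrm{quandle}}}
\newcommand{\fkei}{f_{\mathrm{kei}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Asymptotic expansions for the numbers of racks, quandles and kei}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rack is a set with a binary operation whose right multiplications are
all automorphisms. We show that the number of isomorphism classes of
racks of order $n$ is asymptotic to
$\sum_k 2^{k(n-k)}/(k!\,(n-2k)!)$, and that the numbers for quandles and
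for kei are both asymptotic to $\sum_k 2^{k(n-k-1)}/(k!\,(n-2k)!)$. We
find the second term in each case, and extend all three formulae to
expansions whose relative error can be made smaller than any prescribed
exponential. One consequence is that the proportion of racks that are
not $2$-reductive is asymptotic to $2^{-n}n\log_2 n$.

The proofs attach a small structure, the core, to a rack with a chosen
automorphism, and count the racks with a given core exactly. Large cores
are controlled by an estimate for the number of racks with arbitrary
prescribed orbits.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

We first fix our terminology. Maps are written on the right, $g^h$ means
$h^{-1}gh$, and logarithms are to base $2$. All sets are finite.

\begin{definition}
Let $\rack$ be a binary operation on a set $X$, and let $f_y$ be the map
$x\mapsto x\rack y$. We call $(X,\rack)$ a \emph{rack} if each $f_y$ is
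bijective and $(x\rack y)\rack z=(x\rack z)\rack(y\rack z)$ for all
$x,y,z\in X$. A rack is a \emph{quandle} if $yf_y=y$ for all $y$, and a
quandle is a \emph{kei} if $f_y^2=1$ for all $y$.
\end{definition}

\begin{definition}
The \emph{operator group} of a rack is
$G=\langle f_y:y\in X\rangle\leq\Sym(X)$, and the \emph{orbits} of the
rack are the orbits of $G$. The rack is \emph{$2$-reductive} if $G$ is
abelian. It is \emph{medial} if it satisfies the identity
$(x\rack y)\rack(z\rack w)=(x\rack z)\rack(y\rack w)$.
\end{definition}

Two examples will be important. If $X$ is a disjoint union of abelian
groups $X_1,\ldots,X_s$, and $c_{ij}\in X_i$ for all $i$ and $j$, then
\begin{equation}
\label{eqn:mesh}
x\rack y=x+c_{ij}\qquad(x\in X_i,\ y\in X_j)
\end{equation}
defines a $2$-reductive rack; it is a quandle when every $c_{ii}$ is
zero. (See Jedli\v{c}ka, Pilitowska, Stanovsk\'y and
Zamojska-Dzienio~\cite{JPSZ}.) The \emph{dihedral quandle of order $3$}
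is the kei on three points in which $f_y$ is the transposition fixing
$y$; it is not $2$-reductive. For the role of racks and quandles in knot
theory, see Joyce~\cite{Joyce} and Fenn and Rourke~\cite{FennRourke}.

Let $\frack(n)$, $\fquand(n)$ and $\fkei(n)$ count the racks, quandles
and kei of order $n$ up to isomorphism. Blackburn~\cite{Blackburn} proved
that these numbers lie between $2^{(1/4-o(1))n^2}$ and
$2^{(c+o(1))n^2}$, where $c\approx1.5566$. His lower bound comes from the
case of~\eqref{eqn:mesh} in which every $X_i$ has order at most $2$.
Ashford and Riordan~\cite{AR} showed that the constant $1/4$ is correct.
Ashford~\cite[Proposition~7.4.4]{Ashford}, as quoted in~\cite{SF}, showed
that an orbit partition can support $2^{(1/4+o(1))n^2}$ racks only if all
but $o(n)$ points lie in orbits of size $2$. The strongest result we know
of is due to Saki and Faghihi~\cite{SF}: for some unspecified $c>0$, the
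proportion of racks (or quandles) with an orbit of size at least $3$ is at
most $2^{-cn}$ for large $n$. So almost all racks and quandles are
$2$-reductive, which answers a question of Vojt\v{e}chovsk\'y and
Yang~\cite{VY}.

We will determine the three counting functions to every exponential
order. For integers $d\geq0$, $a\geq1$ and $b$, put
\[
S_n(d,a,b)=\sum_{\substack{k,m\geq0\\2k+m=n-d}}
\frac{a^{k+m}\,2^{k(k+m+b)}}{k!\,m!}.
\]
The main terms are $R_n=S_n(0,1,0)$ and $Q_n=S_n(0,1,-1)$, that is,
\[
R_n=\sum_{k=0}^{\lfloor n/2\rfloor}\frac{2^{k(n-k)}}{k!\,(n-2k)!},
\qquad
Q_n=\sum_{k=0}^{\lfloor n/2\rfloor}\frac{2^{k(n-k-1)}}{k!\,(n-2k)!}.
\]

\begin{theorem}
\label{thm:two_terms}
As $n\to\infty$,
\begin{align*}
\frack(n)&=R_n+\left(\tfrac32+o(1)\right)S_n(3,3,1),\\
\fquand(n)&=Q_n+\left(\tfrac12+o(1)\right)S_n(3,3,0),\\
\fkei(n)&=Q_n+\left(\tfrac16+o(1)\right)S_n(4,4,0).
\end{align*}
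For racks and quandles, the ratio of the second term to the first is
\[
\Theta\left((\sqrt3/2)^n\,n^{1+\frac12\log3}(\log n)^{1-\log3}\right),
\]
and for kei it is $\Theta(2^{-n/2}n^{5/2}/\log n)$. In each case the
second term is also asymptotic to the number of isomorphism classes having
an orbit of size at least $3$.
\end{theorem}

In particular, almost all quandles are kei, and the bound of Saki and
Faghihi holds precisely when $c<1-\frac12\log3\approx0.2075$.

To treat the three families together, we set $\eps=0$ for racks and
$\eps=1$ for quandles and kei. We write $f(n)$ for the relevant counting
function and $M_n=S_n(0,1,-\eps)$ for its main term. Our main result is
the following.

\begin{theorem}
\label{thm:expansion}
For each of the three families there are rational numbers
$\gamma(d,a,b)$, given by~\eqref{eqn:gamma} below, such that for every
fixed positive integer $D$
\[
f(n)=\sum_{0\leq d<D}\ \sum_{a,b}\gamma(d,a,b)\,S_n(d,a,b-\eps)
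+O\left(n^D(\sqrt3/2)^{Dn/3}M_n\right).
\]
Here $\gamma(d,a,b)=0$ unless $b\geq0$ and
$a2^{b-d}\leq(3/4)^{d/3}$, so the sum is finite.
\end{theorem}

The method also counts exponentially rare classes of racks.

\begin{theorem}
\label{thm:reductive}
The proportion of isomorphism classes of order $n$ that are not
$2$-reductive is
\[
(1+o(1))\frac{n\log n}{2^n}\text{ for racks,}\qquad
(2+o(1))\frac{n\log n}{2^n}\text{ for quandles and for kei.}
\]
The same formulae give the proportion that are not medial. In almost all
of these classes one orbit is the dihedral quandle of order $3$, and the
other orbits have size at most $2$.
\end{theorem}

Our last result covers racks that are arbitrarily far from typical.

\begin{theorem}
\label{thm:orbits}
Let a set $X$ of order $n\geq2$ be partitioned into parts
$X_1,\ldots,X_s$ of sizes $n_1,\ldots,n_s$. The number of racks on $X$
whose orbits are these parts is
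\[
(n_1n_2\cdots n_s)^s\,2^{O(n^{19/10}\log^2n)},
\]
where the implied constant is absolute. The same holds for quandles when
$s\geq2$.
\end{theorem}

Since $s+\sum_i\log n_i\leq n$, we have
$(n_1\cdots n_s)^s\leq2^{n^2/4}$. So Theorem~\ref{thm:orbits} contains the
theorem of Ashford and Riordan. We do not claim that the exponent $19/10$
is best possible.

The proofs are elementary and assume none of the enumeration results
above, but they borrow several ideas. From Ashford and Riordan we take the
strategy of revealing a few rows and columns of the multiplication table,
chosen so that no further column merges many components, and then
propagating this information by the distributive law. From Saki and
Faghihi we take the separate treatment of few and of many exceptional
points, and the observation~\cite[Lemma~2.1]{SF} that the action on an
orbit $\{y,y'\}$ with $f_y\neq f_{y'}$ is forced by the action elsewhere.
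The orbit-counting lemma is applied to the matrices
in~\eqref{eqn:mesh} in both~\cite{JPSZ} and~\cite{SF}.

Section~\ref{sec:core} introduces cores and gives an exact formula for
$f(n)$ as a sum over cores. Section~\ref{sec:single} estimates the
contribution of one core. Section~\ref{sec:upper} proves
Theorem~\ref{thm:orbits} and shows that large cores are negligible.
Theorems~\ref{thm:two_terms}, \ref{thm:expansion}
and~\ref{thm:reductive} are proved in Section~\ref{sec:formulae}.

\section{The core of a rack}
\label{sec:core}

A permutation $g$ of $X$ is an automorphism of $(X,\rack)$ if and only if
\begin{equation}
\label{eqn:equivariance}
f_{yg}=f_y^g\quad\text{for all }y\in X.
\end{equation}
The distributive law says that~\eqref{eqn:equivariance} holds whenever
$g=f_z$. In a rack it therefore holds for all $g\in G$. In particular, a
rack is $2$-reductive exactly when $y\mapsto f_y$ is constant on orbits,
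and it follows that $2$-reductive racks are medial.

\begin{definition}
A \emph{marked rack} is a rack together with an automorphism $\sigma$. We
write $\Gamma=\langle G,\sigma\rangle$. An orbit of $\Gamma$ is
\emph{plain} if it has size at most $2$ and $y\mapsto f_y$ is constant on
it.
\end{definition}

Let $[n]=\{1,\ldots,n\}$. By the orbit-counting lemma, the number of
isomorphism classes in any isomorphism-closed class of racks of order $n$
equals $1/n!$ times the number of marked racks on $[n]$ in that class. We
count marked racks by removing their plain orbits.

\begin{definition}
A \emph{core} $\kappa$ consists of a rack $(C,\rack)$, possibly empty, an
automorphism $\sigma$, and a group $A$ of automorphisms, such that the
group $\Gamma_\kappa$ generated by $\sigma$, $A$ and the maps $f_c$
($c\in C$) has the following properties.
\begin{itemize}
\item[(i)] $A$ is central in $\Gamma_\kappa$.
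\item[(ii)] Each orbit of $\Gamma_\kappa$ either has size at least $3$,
or has the form $\{y,y'\}$ with $f_y\neq f_{y'}$.
\end{itemize}
The \emph{order} of $\kappa$ is $d=|C|$, and its \emph{orbits} are those
of $\Gamma_\kappa$. If there are $b$ orbits, the \emph{rate} of $\kappa$
is $\rho(\kappa)=|A|\,2^{b-d}$. We call $\kappa$ a \emph{quandle core} if
$C$ is a quandle, and a \emph{kei core} if $C$ is a kei and $t^2=1$ for
all $t\in A$.
\end{definition}

Every marked rack has a core. Let $C$ be the union of the orbits of
$\Gamma$ that are not plain, restrict $\rack$ and $\sigma$ to $C$, and put
$A=\langle f_y|_C:y\notin C\rangle$. Then $\Gamma_\kappa=\Gamma|_C$. For
$y\notin C$ the map $f_y$ is central in $\Gamma$
by~\eqref{eqn:equivariance}, which gives~(i). If $\{y,y'\}\subseteq C$ is
an orbit, then $f_y$ and $f_{y'}$ are distinct and conjugate in $\Gamma$.
They agree on every orbit of size at most $2$, so they differ on $C$. This
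gives~(ii).

Let $\varphi_A(r)$ be the number of $r$-tuples of elements that generate
$A$.

\begin{lemma}
\label{lem:extensions}
Let $\kappa$ be a core on $C\subseteq X$ with $b$ orbits, and let
$X\setminus C$ be partitioned into $k$ pairs and $m$ singletons. The number
of marked racks on $X$ with core $\kappa$ and with these plain orbits is
\[
\varphi_A(k+m)\left(2^{k+m+b+1-\eps}-1\right)^k,
\]
with $\eps=0$. The same formula with $\eps=1$ counts marked quandles if
$\kappa$ is a quandle core, and marked kei if $\kappa$ is a kei core. No
other cores arise from quandles or kei.
\end{lemma}
\begin{proof}
Call the given pairs and singletons, and the orbits of $\kappa$,
\emph{blocks}. A marked rack of the required kind determines the following
data.
\begin{itemize}
\item For each block $P$ outside $C$, the element $t_P=f_y|_C\in A$, where
$y\in P$. These $k+m$ elements generate $A$.
\item For each pair $P$ outside $C$, a bit recording whether $\sigma$
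swaps $P$, and for each of the $k+m+b$ blocks $O$ a bit recording whether
$f_y$ swaps $P$ for $y\in O$. (The choice of $y$ does not matter,
by~\eqref{eqn:equivariance}.) Since $P$ is an orbit, its bits are not all
zero.
\end{itemize}
These data and $\kappa$ determine $\sigma$ and every $f_y$.

Conversely, any such data define permutations $\sigma$ and $f_y$ of $X$
that preserve each block. Let $g$ be one of them; we
check~\eqref{eqn:equivariance}. On $X\setminus C$ all our permutations
commute, and the restriction of $f_y$ depends only on the block containing
$y$, so $f_{yg}$ and $f_y^g$ agree there. They agree on $C$ when $y\in C$
because $g|_C$ is an automorphism of $C$, and when $y\notin C$ because $A$
is central in $\Gamma_\kappa$. So we have a marked rack. Its
$\Gamma$-orbits are the blocks, those outside $C$ being the plain ones,
and its core is $\kappa$. This proves the formula for racks.

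The rack is a quandle exactly when $C$ is a quandle and, for each pair $P$
outside $C$, the bit belonging to $O=P$ is zero. Such a quandle is a kei
exactly when $C$ is a kei and every $t_P$ has square $1$. As $A$ is
abelian, this says that $\kappa$ is a kei core.
\end{proof}

For a marked rack on $[n]$, we identify $C$ with $[d]$ by the
order-preserving bijection. From now on, a sum over cores runs over the
cores on the sets $[d]$, $d\geq 0$, that belong to the family being
counted. Let $w_n(\kappa)$ be $1/n!$ times the number of marked racks on
$[n]$ in the family whose core is $\kappa$. There are
$n!/(d!\,k!\,m!\,2^k)$ ways to choose $C$ and the plain orbits, so we
obtain an exact formula.

\begin{theorem}
\label{thm:exact}
We have $f(n)=\sum_\kappa w_n(\kappa)$. If $\kappa$ has order $d$ and $b$
orbits, then
\[
w_n(\kappa)=\frac1{d!}\sum_{2k+m=n-d}
\frac{\varphi_A(k+m)\left(2^{k+m+b-\eps}-\frac12\right)^k}{k!\,m!}.
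\]
\end{theorem}

We need two facts about cores. For an orbit $O$ of a core, let $a_O$ be
the order of the group induced by $A$ on $O$, and put
$\rho_O=a_O2^{1-|O|}$.

\begin{lemma}
\label{lem:rate}
The group induced by $A$ on $O$ is semiregular, so $a_O$ divides $|O|$. If
$|O|=2$ then $a_O=1$. A core of order $d$ satisfies
\[
\rho(\kappa)\leq\prod_O\rho_O\leq(3/4)^{d/3}\leq2^{-d/8}.
\]
\end{lemma}
\begin{proof}
A central subgroup of a transitive group is semiregular. For $t\in A$ we
have $f_{yt}=f_y^t=f_y$, so by~(ii) the group $A$ fixes the points of each
orbit of size $2$. Hence $\rho_O=1/2$ if $|O|=2$. Otherwise $\rho_O$ is at
most $|O|2^{1-|O|}$, which takes the values $3/4,1/2,5/16,\ldots$ for
$|O|=3,4,5,\ldots$. In every case $\rho_O\leq(3/4)^{|O|/3}$. Finally,
$|A|\leq\prod_Oa_O$.
\end{proof}

Let $z(\kappa)$ be the number of points of $\kappa$ that lie in orbits of
size at least $3$.

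\begin{lemma}
\label{lem:few_cores}
A non-empty core has $z(\kappa)\geq3$. At most $d^{4zd}$ cores on $[d]$
have $z(\kappa)=z$, for any $d\geq1$ and $z\geq 1$.
\end{lemma}
\begin{proof}
Let $Z$ be the union of the orbits of size at least $3$. If $\{y,y'\}$ is
an orbit, then $f_y$ and $f_{y'}$ agree outside $Z$, so they differ on $Z$.
This proves the first statement. It also shows that $g\in\Gamma_\kappa$
swaps $y$ and $y'$ if and only if $g|_Z$ does not commute with $f_y|_Z$.
So a core is determined by its orbits and the restrictions to $Z$ of
$\sigma$, $A$ and the maps $f_c$.

There are at most $d^d$ choices for the orbits, and at most $d^{z(d+1)}$
for the restrictions of $\sigma$ and the $f_c$. By Lemma~\ref{lem:rate} we
have $|A|\leq2^z$, so $A$ is generated by $z$ elements and there are at
most $d^{z^2}$ choices for $A|_Z$. The product of these numbers is at most
$d^{4zd}$.
\end{proof}

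\section{The contribution of a single core}
\label{sec:single}

Put $\ell=\sqrt n/\log n$. We write $u\asymp v$ for $u=\Theta(v)$.

\begin{lemma}
\label{lem:sums}
For fixed $d$, $a$ and $b$,
\begin{equation}
\label{eqn:size}
\frac{S_n(d,a,b-\eps)}{M_n}\asymp
\left(a2^{b-d}\right)^{n/2}n^{d/2}\,\ell^{\,\log a-b}.
\end{equation}
Moreover,
\begin{equation}
\label{eqn:dihedral}
S_n(3,1,1-\eps)\sim2^{\eps-n}\,(n\log n)\,M_n.
\end{equation}
\end{lemma}
\begin{proof}
Let $u_m$ be the term of $S_n(d,a,b)$ with index $m$, so that
$k=(n-d-m)/2$. Then
\[
\frac{u_{m+2}}{u_m}=\frac{a2^{-b}\,k}{2^{m+1}(m+1)(m+2)}.
\]
This ratio falls by a factor of at least $4$ when $m$ increases by $2$. It
is $\Theta(1)$ when $m=m_0+O(1)$, where $m_0=\log n-2\log\log n$. So for
any $m_1=m_0+O(1)$ of the correct parity we have
$u_m=O(2^{-|m-m_0|}u_{m_1})$ uniformly in $m$, and
$S_n(d,a,b)\asymp u_{m_1}$.

In the same way, $R_n$ has the order of its term with index $m_1+d$, and
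this term has the same value of $k$. Therefore
\[
\frac{S_n(d,a,b)}{R_n}\asymp
a^{k+m_1}2^{k(b-d)}\frac{(m_1+d)!}{m_1!}
\asymp\left(a2^{b-d}\right)^{n/2}\ell^{\,\log a-b+d}(\log n)^d,
\]
since $k=(n-m_0)/2+O(1)$ and $2^{m_0/2}=\ell$. This is~\eqref{eqn:size}
for $\eps=0$. Applying it to $(d,a,b-1)$ and to $(0,1,-1)$, and dividing,
gives the case $\eps=1$.

If $2k+m=n-3$, then $k'=k+1$ and $m'=m+1$ satisfy $2k'+m'=n$ and
\[
k'(k'+m'-\eps)=k(k+m+1-\eps)+n-1-\eps.
\]
Hence
\[
S_n(3,1,1-\eps)=2^{1+\eps-n}\sum_{2k'+m'=n}k'm'\,
\frac{2^{k'(k'+m'-\eps)}}{k'!\,m'!}.
\]
The terms of $M_n$ decay geometrically away from $m'=m_0$, so the last sum
is asymptotic to $\frac12(n\log n)M_n$. This proves~\eqref{eqn:dihedral}.
\end{proof}

Let $\mu$ be the M\"obius function of the subgroup lattice of $A$.
Counting $r$-tuples by the subgroup they generate, and inverting, gives
Hall's formula~\cite{Hall}
$\varphi_A(r)=\sum_{B\leq A}\mu(B,A)|B|^r$.

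\begin{lemma}
\label{lem:one_core}
Let $\kappa$ be a core of order $d$ with $b$ orbits. Then
\begin{equation}
\label{eqn:one_core}
w_n(\kappa)=\frac1{d!}\sum_{B\leq A}\mu(B,A)\sum_{j\geq0}
\frac{(-|B|/2)^j}{j!}\,S_n(d+2j,|B|,b+j-\eps).
\end{equation}
Discarding the terms with $j\geq J$ changes an inner sum by at most the
absolute value of its term with $j=J$. For fixed $\kappa$,
\begin{equation}
\label{eqn:leading}
w_n(\kappa)\sim\frac1{d!}\,S_n(d,|A|,b-\eps).
\end{equation}
\end{lemma}
\begin{proof}
In Theorem~\ref{thm:exact}, substitute Hall's formula and the binomial
expansion
\[
\left(2^r-\tfrac12\right)^k
=\sum_j\binom kj\left(-\tfrac12\right)^j2^{r(k-j)},
\qquad r=k+m+b-\eps.
\]
Taking $k-j$ as the new variable of summation gives~\eqref{eqn:one_core}.
For $0\leq x\leq1$, Taylor's theorem shows that the terms of degree at
least $J$ in $(1-x)^k$ have sum at most $\binom kJx^J$ in absolute value.
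Taking $x=2^{-r-1}$ gives the second statement.

By~\eqref{eqn:size}, the term indexed by $(B,j)$ has size
$(|B|2^{b-d-j})^{n/2}M_n$, up to a factor lying between two fixed powers
of $n$. We have $|B|2^{b-d-j}\leq\rho(\kappa)/2$ unless $(B,j)=(A,0)$.
So~\eqref{eqn:leading} follows on taking $J=1$.
\end{proof}

\section{An upper bound}
\label{sec:upper}

The aim of this section is to show that large cores may be ignored. Most
of the work lies in the following theorem. Fix a partition
$X_1,\ldots,X_s$ of a set $X$ of order $n\geq2$, put $n_i=|X_i|$, and fix
points $\alpha_i\in X_i$. The \emph{skeleton} of a rack with orbits
$X_1,\ldots,X_s$ is the $s\times s$ matrix with entries
$\alpha_i\rack\alpha_j\in X_i$.

\begin{theorem}
\label{thm:skeleton}
At most $2^{O(n^{19/10}\log^2n)}$ racks with orbits $X_1,\ldots,X_s$ have
any given skeleton. The implied constant is absolute.
\end{theorem}

Call $X_i$ \emph{large} if $n_i>n^{2/5}$, and \emph{small} otherwise. Let
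$L$ be the union of the large orbits. We prove two lemmas about an
arbitrary rack with these orbits. For $U\subseteq X$, write
$G_U=\langle f_u:u\in U\rangle$.

\begin{lemma}
\label{lem:large}
There is a set $U\subseteq X$ with $|U|\leq n^{9/10}$ such that $G_U$ has
at most $3n^{9/10}$ orbits on $L$.
\end{lemma}
\begin{proof}
Let $c(U)$ be the number of orbits of $G_U$ on $X$, and let
$\lambda=n^{1/10}$. Choose $U$ to minimise $c(U)+\lambda|U|$. Comparison
with the empty set gives $|U|\leq n/\lambda$, and comparison with
$U\cup W$ gives
\begin{equation}
\label{eqn:merging}
c(U)-c(U\cup W)\leq\lambda|W|\quad\text{for all }W\subseteq X.
\end{equation}
Call the orbits of $G_U$ \emph{pieces}. For a piece $P$, let
$W(P)=\{y\in X:Pf_y\neq P\}$. If $y$ lies in $W(P)$ for $p$ pieces $P$,
then adding $y$ to $U$ merges each of them with another piece, and so
reduces $c(U)$ by at least $p/2$. Thus $p\leq2\lambda$, and
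$\sum_P|W(P)|\leq2\lambda n$.

Let $P\subseteq X_i$ be a piece. We claim that $H=G_{U\cup W(P)}$ is
transitive on $X_i$. Take $x\in P$. By the definition of $W(P)$, we have
$xf_y\in xH$ for every $y\in X$. For $h\in H$,
equation~\eqref{eqn:equivariance} now gives
\[
(xh)f_y=(xf_{yh^{-1}})h\in xH.
\]
So $xH$ is invariant under $G$, which proves the claim.

Suppose that $X_i$ contains $c_i$ pieces. The claim
and~\eqref{eqn:merging} show that $c_i-1\leq\lambda|W(P)|$ for each of
them. Summing over all pieces, $\sum_ic_i(c_i-1)\leq2\lambda^2n=2n^{6/5}$.
There are at most $n^{3/5}$ large orbits. By the Cauchy--Schwarz
inequality, the number of pieces in $L$ is therefore at most
$n^{3/5}+(n^{3/5}\cdot2n^{6/5})^{1/2}\leq3n^{9/10}$.
\end{proof}

\begin{lemma}
\label{lem:normal}
There is a normal subgroup $K$ of $G$ with $\log|G:K|\leq\sqrt n\log n$
such that, for each $i$, the set
\[
B_i=\{y\in X:f_y|_{X_i}\text{ does not centralise }K|_{X_i}\}
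\]
has size at most $n_i\sqrt n\log n$.
\end{lemma}
\begin{proof}
Put $\Phi(K)=\sum_{y\in X}\log|yK|$, and choose a normal subgroup $K$ that
minimises $\Phi(K)+\sqrt n\log|G:K|$. Since $\Phi(G)\leq n\log n$, the
bound on the index holds.

Let $K'$ be the kernel of the action of $K$ on $X_i$. Then $K'$ is normal
in $G$ and $|K:K'|\leq n_i!$, so
$\Phi(K)-\Phi(K')\leq n_i\sqrt n\log n$. Suppose that $yK'=yK$. For each
$g\in K$ there is then $g'\in K'$ with $yg=yg'$, and so $f_y^g=f_y^{g'}$
agrees with $f_y$ on $X_i$. Hence $y\notin B_i$. It follows that for
$y\in B_i$ the number $|yK'|$ is a proper divisor of $|yK|$. Thus
$|B_i|\leq\Phi(K)-\Phi(K')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
We describe a record of $O(n^{19/10}\log^2n)$ bits which, together with
the skeleton, determines the rack. The \emph{row} of a point $x$ is the
map $y\mapsto x\rack y$, and its \emph{column} is $f_x$. Each takes
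$O(n\log n)$ bits to write down.

Take $U$ and $K$ from Lemmas~\ref{lem:large} and~\ref{lem:normal}. The
maps $f_y$ generate $G$, so there is a set $T\subseteq X$ with
$|T|\leq\log|G:K|\leq\sqrt n\log n$ and $G=KG_T$. We record the following.
\begin{itemize}
\item[(a)] The set $U$, a set $V$ of representatives for the orbits of
$G_U$ on $L$, and the rows and columns of the points of $U\cup V$. This
takes $O(n^{19/10}\log n)$ bits.
\item[(b)] The set $T$, and the rows and columns of all points in the
small orbits that meet $T$. There are at most $n^{9/10}\log n$ such
points, so this takes $O(n^{19/10}\log^2n)$ bits.
\item[(c)] For each small orbit $X_i$, a set of at most $n_i\log n$
generators for $K|_{X_i}$. As $\sum n_i^2\leq n^{7/5}$, where the sum is
over small orbits, this takes $O(n^{7/5}\log^2n)$ bits.
\item[(d)] For each small orbit $X_i$, the set $B_i$ and the maps
$f_y|_{X_i}$ for $y\in B_i$. This takes
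$O(\sum n_i^2\sqrt n\log^2n)=O(n^{19/10}\log^2n)$ bits.
\end{itemize}

We now reconstruct the rack. From~(a) we know $G_U$. For $v\in V$ and
$g\in G_U$ we have $f_{vg}=f_v^g$ and
$(vg)\rack y=(v\rack(yg^{-1}))g$. So we know the row and column of every
point of $L$. With~(b), we know the row and column of every point in an
orbit that meets $T$. In particular, we know $G_T$.

It remains to find $f_y|_{X_i}$ for $y\in X_j$, where $X_i$ and $X_j$ are
small. As $K$ is normal, $B_i$ is a union of orbits. If
$X_j\subseteq B_i$, we use~(d). Otherwise $h=f_{\alpha_j}|_{X_i}$
centralises $K|_{X_i}$. For $x\in X_i$, $g\in K$ and $t\in T$ we then have
\[
(xg)h=(xh)g,\qquad(xf_t)h=(xh)f_{t\rack\alpha_j}.
\]
We know $K|_{X_i}$ from~(c). We know the point $t\rack\alpha_j$, and also
its column, since it lies in the orbit of $t$. The skeleton supplies
$\alpha_ih$. As $KG_T=G$ is transitive on $X_i$, these equations determine
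$h$.

Finally, let $y\in X_j$. Since we know $K|_{X_j}$ and $G_T$, we can find
$g\in G_T$ with $y\in\alpha_jKg$. By~\eqref{eqn:equivariance}, and because
$h$ centralises $K|_{X_i}$, the map $f_y|_{X_i}$ is the conjugate of $h$
by $g|_{X_i}$. So the whole rack is determined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
There are at most $(n_1\cdots n_s)^s$ skeletons, so the upper bound
follows from Theorem~\ref{thm:skeleton}. For the lower bound,
use~\eqref{eqn:mesh} with $X_i=\mathbb{Z}/n_i\mathbb{Z}$. Set one entry in
each row of $(c_{ij})$ equal to $1$, so that the $X_i$ are the orbits. For
quandles, take this entry off the diagonal and set $c_{ii}=0$. The other
entries are arbitrary, giving at least $(n_1\cdots n_s)^{s-2}$ operations.
This suffices, since $n_1\cdots n_s\leq2^n$.
\end{proof}

\begin{lemma}
\label{lem:stability}
Let $0\leq z\leq n$. The number of marked racks on $[n]$ in which at least
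$z$ points lie in $\Gamma$-orbits of size at least $3$ is at most
\[
2^{n^2/4-z^2/64+O(n^{19/10}\log^2n)}.
\]
\end{lemma}
\begin{proof}
Fix $\sigma$ and the orbits $X_1,\ldots,X_s$ of $G$, which $\sigma$
permutes. There are $2^{O(n\log n)}$ ways to do this. Suppose that $m$ of
the $X_i$ are singletons, and that $v$ of them are pairs with
$X_i\sigma\neq X_i$. Let $z'$ be the number of points that lie in these
$v$ pairs or in some $X_i$ of size at least $3$. A pair preserved by
$\sigma$ is an orbit of $\Gamma$, so $z\leq z'+m$.

When $X_i$ is a pair, row $i$ of the skeleton records the orbits $X_j$
whose points $y$ give maps $f_y$ that swap $X_i$.
By~\eqref{eqn:equivariance}, this row determines the row belonging to
$X_i\sigma$. So there are at most $2^{s\Lambda}$ possible skeletons, where
$\Lambda=\sum_i\log n_i-v/2$. By Theorem~\ref{thm:skeleton}, it is enough
to show that $4s\Lambda\leq n^2-z^2/16$.

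For integers $r\geq3$ we have $1+\log r\leq7r/8$ and $1-\log r\geq-r/2$.
Adding the contributions of the individual orbits gives
\[
s+\Lambda\leq n-z'/8,\qquad s-\Lambda\geq m-z'/2.
\]
Now use $4s\Lambda=(s+\Lambda)^2-(s-\Lambda)^2$. If $z'\geq z/2$, then
$4s\Lambda\leq(n-z/16)^2\leq n^2-z^2/16$. Otherwise $m>z/2$, so
$s-\Lambda\geq z/4$, and again $4s\Lambda\leq n^2-z^2/16$.
\end{proof}

\begin{theorem}
\label{thm:tail}
For every $\theta>0$ there is an integer $D$ such that the sum of
$w_n(\kappa)$ over all cores of order at least $D$ is $O(\theta^nM_n)$.
\end{theorem}
\begin{proof}
Since $Q_n\geq2^{-n/2}R_n$ and $\theta$ is arbitrary, it is enough to
treat racks. Taking the term with $m\in\{0,1\}$ shows that
\begin{equation}
\label{eqn:lower}
R_n\geq\frac{2^{(n^2-1)/4}}{\lfloor n/2\rfloor!}.
\end{equation}
By Lemma~\ref{lem:stability} and~\eqref{eqn:lower}, the cores with
$z(\kappa)>n/\log^2n$ contribute at most $2^{-\Omega(n^2/\log^4n)}R_n$ in
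total. This is $O(\theta^nR_n)$.

Let $\kappa$ be a core of order $d$ with $b$ orbits, where
$1\leq d\leq n$. As $\varphi_A(r)\leq|A|^r$, Theorem~\ref{thm:exact} gives
\[
w_n(\kappa)\leq\sum_{2k+m=n-d}\frac{2^{(k+m+b)(k+\log|A|)}}{k!\,m!}.
\]
The two factors in the exponent have sum $n+\log\rho(\kappa)$, which is at
most $n-d/8$ by Lemma~\ref{lem:rate}. So their product is at most
$(n-d/8)^2/4\leq n^2/4-dn/20$. Since $k+m\geq(n-d)/2$, we also have
\[
\frac1{k!\,m!}\leq\frac{2^n}{(k+m)!}\leq
\frac{2^nn^d}{\lfloor n/2\rfloor!}.
\]
Using~\eqref{eqn:lower}, we find that
$w_n(\kappa)\leq2n^{d+1}2^{n-dn/20}R_n$.

By Lemma~\ref{lem:few_cores}, at most $n2^{4dn/\log n}$ cores on $[d]$
have $z(\kappa)\leq n/\log^2n$. For all sufficiently large $n$, uniformly
in $d$, these cores therefore contribute at most $2^{n-dn/25}R_n$. Summing
over $d\geq D$, with $D$ large, proves the theorem.
\end{proof}

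By Lemma~\ref{lem:rate}, only finitely many cores have rate above any
given positive number. So every non-empty set of cores has members of
largest rate.

\begin{corollary}
\label{cor:dominant}
Let $\mathcal K$ be a fixed non-empty set of cores in the family being
counted, and let $\mathcal K_0$ consist of its members of largest rate.
Then
$\sum_{\kappa\in\mathcal K}w_n(\kappa)\sim
\sum_{\kappa\in\mathcal K_0}w_n(\kappa)$.
\end{corollary}
\begin{proof}
By~\eqref{eqn:size} and~\eqref{eqn:leading}, a fixed core contributes
$(\rho(\kappa)^{1/2}+o(1))^nM_n$. Apply Theorem~\ref{thm:tail} with
$\theta^2$ smaller than the largest rate. Only finitely many cores remain,
and those outside $\mathcal K_0$ are negligible.
\end{proof}

\section{The asymptotic formulae}
\label{sec:formulae}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Define
\begin{equation}
\label{eqn:gamma}
\gamma(d,a,b)=\sum_{0\leq j\leq d/2}\frac{(-a/2)^j}{j!\,(d-2j)!}
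\sum_\kappa\ \sum_{\substack{B\leq A\\|B|=a}}\mu(B,A),
\end{equation}
where $\kappa$ runs over the cores on $[d-2j]$ in the given family that
have $b-j$ orbits, and $A$ is the group belonging to $\kappa$. This is the
total coefficient of $S_n(d,a,b-\eps)$ in the
expansions~\eqref{eqn:one_core} of all cores. Every triple $(d,a,b)$ that
occurs in one of these expansions has $b\geq0$ and, by
Lemma~\ref{lem:rate},
\[
a2^{b-d}\leq\rho(\kappa)2^{-j}\leq(3/4)^{(d-2j)/3}2^{-j}\leq(3/4)^{d/3}.
\]
In particular $\log a\leq d$. So~\eqref{eqn:size} gives
\begin{equation}
\label{eqn:term}
S_n(d,a,b-\eps)=O\left(n^d(\sqrt3/2)^{dn/3}M_n\right)
\end{equation}
for each such triple.

Fix $D$. By Theorem~\ref{thm:tail} there is $D'\geq D$ such that the cores
of order at least $D'$ contribute $O((\sqrt3/2)^{Dn/3}M_n)$ to $f(n)$. For
each of the finitely many other cores, keep those terms
of~\eqref{eqn:one_core} in which the first argument of $S_n$ is less than
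$D$. Together these terms form the sum in the theorem. By
Lemma~\ref{lem:one_core}, the error is bounded by a fixed finite linear
combination of terms~\eqref{eqn:term} with $d\geq D$. Each of these is
$O(n^D(\sqrt3/2)^{Dn/3}M_n)$.
\end{proof}

In the remaining proofs we use the fact that a regular abelian permutation
group is its own centraliser in the symmetric group.

\begin{proof}[Proof of Theorem~\ref{thm:two_terms}]
By Lemma~\ref{lem:one_core} and~\eqref{eqn:size}, the empty core
contributes
\[
M_n+O(S_n(2,1,1-\eps))=M_n\left(1+O(2^{-n/2}\sqrt n\log n)\right).
\]
We apply Corollary~\ref{cor:dominant} to the set of non-empty cores.

For racks and quandles, Lemma~\ref{lem:rate} shows that a non-empty core
has rate at most $3/4$, with equality exactly when $d=3$ and $A$ is cyclic
of order $3$. Then $\sigma$ and the maps $f_c$ lie in $A$, and
$f_{ct}=f_c$ for $t\in A$. So the maps $f_c$ are all equal, and any choice
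of their common value and of $\sigma$ in $A$ gives a core. There are $9$
such cores on $[3]$, of which $3$ are quandle cores.
By~\eqref{eqn:leading}, their contributions are asymptotic to
$\frac96S_n(3,3,1)$ for racks and $\frac36S_n(3,3,0)$ for quandles.

In a kei core $A$ is a $2$-group, so $\rho_O\leq1/2$ for every orbit $O$.
A non-empty kei core therefore has rate at most $1/2$, and equality
requires a single orbit. By Lemma~\ref{lem:few_cores} this orbit does not
have size $2$, so it has size $4$ and $A$ is the regular Klein four-group.
Each $f_c$ lies in $A$ and fixes $c$, so is trivial, while $\sigma$ is any
element of $A$. These $4$ cores on $[4]$ contribute
$(\frac4{24}+o(1))S_n(4,4,0)$.

The sizes of the second terms are given by~\eqref{eqn:size}. In each case
they dominate the error from the empty core, so the three formulae hold.

Finally, any orbit of $G$ of size at least $3$ lies in $C$, and $G|_C$ is
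generated by $A$ and the maps $f_c|_C$ for $c\in C$. So whether a rack has
such an orbit depends only on the core. The cores for which it does are
non-empty, and they include all the cores of largest rate found above. The
last statement of the theorem now follows from
Corollary~\ref{cor:dominant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reductive}]
In a marked rack, $f_y$ is central for $y\notin C$, and $G$ acts on
$X\setminus C$ as an abelian group. So the rack is $2$-reductive if and
only if $C$ is. We determine the cores of largest rate for which $C$ is
not $2$-reductive.

Such a core has an orbit $O$ on which the maps $f_c$ generate a
non-abelian group. Then $|O|\geq3$ and $A$ is not regular on $O$, so
$a_O\leq|O|/2$. Hence $\rho_O\leq1/4$ if $|O|\in\{3,4\}$, and
$\rho_O\leq5/32$ if $|O|\geq5$. By Lemma~\ref{lem:rate} we have
$\rho(\kappa)\leq1/4$. Equality requires that $C=O$, and that either
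$|C|=3$ and $A=1$, or $|C|=4$ and $|A|=2$. Note that,
by~\eqref{eqn:equivariance}, $f_c$ centralises the stabiliser of $c$ in
$\Gamma_\kappa$.

Suppose that $|C|=4$ and $|A|=2$. Then $\Gamma_\kappa$ is non-abelian and
centralises a double transposition, so it is dihedral of order $8$. Each
point stabiliser is generated by one of the two transpositions in
$\Gamma_\kappa$, and its centraliser is the abelian group generated by
both of them. So all the maps $f_c$ lie in one abelian group, a
contradiction.

Suppose that $|C|=3$. Then $\Gamma_\kappa=\Sym(C)$, and $f_c$ is either
trivial or the transposition fixing $c$. The maps $f_c$ are conjugate and
not all trivial, so $C$ is the dihedral quandle. With $A=1$, each of the
$6$ choices of $\sigma$ gives a kei core of rate $1/4$. By
Corollary~\ref{cor:dominant}, \eqref{eqn:leading}
and~\eqref{eqn:dihedral}, the number of classes that are not $2$-reductive
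is therefore asymptotic to
\[
S_n(3,1,1-\eps)\sim2^{\eps-n}(n\log n)M_n.
\]
Since $f(n)\sim M_n$, the first statement follows.

Consider a marked rack of order $n>3$ with one of these six cores. Its
orbits are $C$ and sets of size at most $2$. Choose distinct $y,w\in C$
and a point $z\notin C$. As $A=1$, the maps $f_z$ and $f_{z\rack w}$ are
trivial on $C$. Thus
\[
(y\rack y)\rack(z\rack w)=y\neq y\rack(y\rack w)
=(y\rack z)\rack(y\rack w),
\]
and the rack is not medial. So the number of non-medial classes with this
orbit structure is at least the contribution of the six cores. A
non-medial rack is never $2$-reductive, and the remaining statements
follow.
\end{proof}

\begin{thebibliography}{9}
\bibitem{Ashford} M. Ashford, \emph{Graphs of Algebraic Objects},
  DPhil thesis, University of Oxford, 2016.
\bibitem{AR} M. Ashford and O. Riordan, `Counting racks of order $n$',
  \emph{Electron. J. Combin.} \textbf{24}(2) (2017), P2.32.
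\bibitem{Blackburn} S.R. Blackburn, `Enumerating finite racks, quandles
  and kei', \emph{Electron. J. Combin.} \textbf{20}(3) (2013), P43.
\bibitem{FennRourke} R. Fenn and C. Rourke, `Racks and links in
  codimension two', \emph{J. Knot Theory Ramifications} \textbf{1}
  (1992), 343--406.
\bibitem{Hall} P. Hall, `The Eulerian functions of a group',
  \emph{Quart. J. Math.} \textbf{7} (1936), 134--151.
\bibitem{JPSZ} P. Jedli\v{c}ka, A. Pilitowska, D. Stanovsk\'y and
  A. Zamojska-Dzienio, `The structure of medial quandles',
  \emph{J. Algebra} \textbf{443} (2015), 300--334.
\bibitem{Joyce} D. Joyce, `A classifying invariant of knots, the knot
  quandle', \emph{J. Pure Appl. Algebra} \textbf{23} (1982), 37--65.
\bibitem{SF} A. Saki and U. Faghihi, `Almost all finite racks and
  quandles are $2$-reductive', preprint, 2026, arXiv:2611.38186.
\bibitem{VY} P. Vojt\v{e}chovsk\'y and S.Y. Yang, `Enumeration of racks
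  and quandles up to isomorphism', \emph{Math. Comp.} \textbf{88} (2019),
  2523--2540.
\end{thebibliography}
\end{document}
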